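\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DR}{\operatorname{D}_R}
\newcommand{\DL}{\operatorname{D}_L}
\newcommand{\dpi}{\operatorname{dp}_\infty}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Shi}{\operatorname{Shi}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title[Generating functions for Shi arrangements]
{Generating functions for small roots and Shi arrangements of Coxeter groups}
\author{Claude}
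\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyer, Fishel, Hohlweg and Mark asked for the number of $m$-small roots and the
number of regions of the $m$-Shi arrangement of an indefinite Coxeter system,
for all $m$. We prove that both sequences have rational generating functions
for every Coxeter system of finite rank, and that these functions can be
computed from the Coxeter matrix. The same holds for the Poincar\'e polynomials
and face numbers of the arrangements. We also derive a recurrence relation over
parabolic subgroups, which gives closed formulas for many groups, among them
the reflection groups of hyperbolic polygons with at least five sides.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(W,S)$ be a Coxeter system with $S$ finite and with set of positive roots
$\Phi^+$. The \emph{infinite depth} $\dpi(\beta)$ of $\beta\in\Phi^+$ is the
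number of other positive roots that $\beta$ dominates. Geometrically, it counts
the walls that separate the wall $H_\beta$ from the fundamental chamber. For
$m\ge0$, the set of \emph{$m$-small roots} and the \emph{$m$-Shi arrangement} are
$$
\Sigma_m:=\{\beta\in\Phi^+:\dpi(\beta)\le m\},\qquad
\Shi_m:=\{H_\beta:\beta\in\Sigma_m\}.
$$
We regard $\Shi_m$ as an arrangement in the interior of the Tits cone. Its
regions correspond bijectively to the set $L_m$ of \emph{$m$-low elements} of
$W$ \cite[Theorem~1.1]{DFHM}.

For the affine Weyl group of an irreducible root system of rank $n$ and Coxeter
number $h$, one has $|\Sigma_m|=(m+1)nh$ and $|L_m|=((m+1)h+1)^n$. Our main
theorem shows that for a general Coxeter group these polynomials are replaced
by linearly recurrent sequences.

\begin{theorem}\label{thm:main}
For every Coxeter system $(W,S)$ of finite rank, the power series
$$
\Delta_W(q):=\sum_{\beta\in\Phi^+}q^{\dpi(\beta)}=(1-q)\sum_{m\ge0}|\Sigma_m|q^m
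\qquad\text{and}\qquad
L_W(q):=\sum_{m\ge0}|L_m|q^m
$$
are rational. For each $k$, the $k$th coefficient of the Poincar\'e polynomial
of $\Shi_m$ and the number of its faces of codimension $k$ also have rational
generating functions in $m$. There is an algorithm that computes all these
functions from the Coxeter matrix.
\end{theorem}

In many cases the functions can be written down directly. Let $\mathsf P$ be
the graph on $S$ whose edges are the pairs $\{s,t\}$ with $m_{st}<\infty$. Write
$W(q):=\sum_{w\in W}q^{\ell(w)}$ for the growth series and
$[n]_q:=1+q+\dots+q^{n-1}$.

\begin{theorem}\label{thm:closed}
If $\mathsf P$ is not a complete graph, then
\begin{equation}\label{eq:recurrence}
\boxed{\displaystyle\sum_{I\subseteq S}(-1)^{|I|}\frac{\Delta_{W_I}(q)}{W_I(q)}=0.}
\end{equation}
Consequently, for every $W$,
\begin{equation}\label{eq:cliques}
\boxed{\displaystyle
\frac{\Delta_W(q)}{W(q)}=\sum_{J\text{ a clique of }\mathsf P}\ \sum_{I\subseteq J}
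(-1)^{|J\setminus I|}\frac{\Delta_{W_I}(q)}{W_I(q)}.}
\end{equation}
If $\mathsf P$ has no cycle of length three or four, then
\begin{equation}\label{eq:girth}
\boxed{\displaystyle
(1-q)L_W(q)=1+\frac{W(q)}{1+q}\Bigl(|S|+\sum_{\{s,t\}\in\mathsf P}
\Bigl(\frac{2m_{st}-1}{[m_{st}]_q}-2\Bigr)\Bigr).}
\end{equation}
\end{theorem}

The series $\Delta_W$ is additive over irreducible components. It equals
$|\Phi^+|$ in finite type and $nh/(1-q)$ in affine type. Thus \eqref{eq:cliques}
is a closed formula whenever all cliques generate products of finite and affine
groups. For arbitrary $W$ our answer is the algorithm of
Theorem~\ref{thm:main}, and we do not claim a closed formula.

Brink and Howlett \cite{BH} introduced dominance and proved that $\Sigma_0$ is
finite. Fu \cite{Fu12} proved that every $\Sigma_m$ is finite and gave bounds on
its size. Low elements and Shi arrangements of general Coxeter groups were
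introduced in \cite{DH} and \cite{HNW}. The affine formula for the number of
regions is due to Shi \cite{Shi} for $m=0$, to Athanasiadis \cite{Ath} in the
classical types, and to Yoshinaga \cite{Yos} in general. Dyer, Fishel, Hohlweg
and Mark \cite{DFHM} posed the problem of enumerating $\Sigma_m$ and $L_m$ for
all $m$ in indefinite type, noting that $|\Sigma_m|$ was unknown even for
hyperbolic systems. Biagioli, Hohlweg and Sasso \cite[Problem~4]{BHS} asked
about $\Delta_W(q)$ and about the enumeration of saturated chains in the
dominance order, which we treat in Proposition~\ref{prop:chains}. For the
ordinary depth of roots, de Man proved rationality in \cite{DeMan99} and the
analogue of \eqref{eq:recurrence} in \cite{DeMan26}.

Section~\ref{sec:prelim} collects facts about roots and dominance. In
Section~\ref{sec:filtration}, the Euler characteristics of a filtration of the
Tits cone reduce the enumeration to counting cosets of finite parabolic
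subgroups. Section~\ref{sec:colours} uses a colouring of the roots to encode
these cosets as paths in a finite graph with vector weights. We then have to
count the paths whose weight has all coordinates at most $m$. For a general
weighted graph this count is not rational. The key step, in
Section~\ref{sec:cycles}, is that all closed paths at a given vertex of our
graph have proportional weights. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:rational}, and Section~\ref{sec:chains} deals with chains.
Section~\ref{sec:recurrence} contains the proof of Theorem~\ref{thm:closed} and
two examples.

\section{Preliminaries on roots and dominance}\label{sec:prelim}

We refer to \cite{BB,Hum,Kra} for standard facts. Let $V$ be the real vector
space with basis $\{\alpha_s:s\in S\}$ and symmetric form
$\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{st})$. The group $W$ acts
faithfully by $s(v)=v-\langle v,\alpha_s\rangle\alpha_s$, with root system
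$\Phi=\Phi^+\sqcup\Phi^-$. The reflection in a root $\beta$ is $s_\beta$, and
the \emph{height} $\hgt(\beta)$ is the sum of its coordinates. The
\emph{support} of a set of roots consists of the $s\in S$ such that $\alpha_s$
occurs in one of them.

For $I\subseteq S$, we write $\Phi_I$ for the root system of $W_I$ and $W^I$ for
the set of minimal representatives of $W/W_I$. If $W_I$ is finite, we call $I$
\emph{spherical} and denote the longest element by $w_I$. The descent sets
$\DL(w)$ and $\DR(w)$ are spherical. Words in $S$ are printed in bold. The
\emph{root sequence} of a reduced word $\mathbf w=s_1\cdots s_n$ is given by
$\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$. It lists the inversion set
$N(w):=\Phi^+\cap w\Phi^-$.

A root $\beta$ \emph{dominates} a root $\alpha$, written $\alpha\preceq\beta$, if
$w\beta\in\Phi^-$ implies $w\alpha\in\Phi^-$ for all $w\in W$. This is a
$W$-invariant partial order on $\Phi$, reversed by negation. A root that
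dominates a positive root is positive. We say that $\alpha$ and $\beta$
\emph{cross} if $|\langle\alpha,\beta\rangle|<2$. We use the following results.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Two roots $\alpha,\beta$ are comparable if and only if
$\langle\alpha,\beta\rangle\ge2$ (\cite{BH}, \cite[Lemma~3]{Cap}).
\item\label{D2} The reflections in two crossing roots generate a finite group.
Every finite subgroup is conjugate into some $W_I$ with $I$ spherical.
\item\label{D3} The set $\Sigma_0$ is finite and computable, and the reduced
words are recognized by a computable finite automaton
(\cite{BH}, \cite[Chapter~4]{BB}). Every $\Sigma_m$ is finite \cite{Fu12}.
\end{enumerate}

The infinite depth of a root in $\Phi_I^+$ is the same in $W_I$ as in $W$. If
$I$ is spherical, then distinct roots of $\Phi_I^+$ cross, and so
$\Phi_I^+\subseteq\Sigma_0$.

By \ref{D2}, the positive values of the form on pairs of roots are bounded below
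by some $\varepsilon>0$. Hence a suitable simple reflection lowers the height of
any nonsimple positive root by at least $\varepsilon$. It follows that only
finitely many roots have height in a given bounded interval.

\begin{lemma}\label{lem:sequence}
Let $\beta_1,\dots,\beta_n$ be the root sequence of a reduced word $\mathbf w$.
Every positive root dominated by $\beta_j$ is some $\beta_i$ with $i\le j$. If
$i<j$, then either $\beta_i$ and $\beta_j$ cross or $\beta_i\prec\beta_j$.
\end{lemma}

\begin{proof}
The first assertion holds because $\beta_j\in N(s_1\cdots s_j)$. For the second,
it now suffices by \ref{D1} to show that $-\beta_i$ and $\beta_j$ are
incomparable. The identity element shows that $\beta_j\not\preceq-\beta_i$, and
$w^{-1}$ shows that $-\beta_i\not\preceq\beta_j$.
\end{proof}

The next lemma is due to Fu \cite[Section~4]{Fu13}, and we include the short
proof. It implies that $W$ has finitely many orbits on cover relations, which
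was first proved by Caprace \cite{Cap}.

\begin{lemma}\label{lem:fu}
Let $\alpha\prec\beta$. There is $z\in W$ such that $\rho:=-z\alpha$ and
$\sigma:=z\beta$ are positive and $\langle\rho+\sigma,\alpha_s\rangle\le0$ for
all $s\in S$. If $\beta$ covers $\alpha$, then $\rho,\sigma\in\Sigma_0$.
\end{lemma}

\begin{proof}
Since $\beta\not\preceq\alpha$, some $z$ makes $\rho$ and $\sigma$ positive.
Choose it so that $\hgt(\rho)+\hgt(\sigma)$ is minimal. By \ref{D1}, both
$\langle\rho+\sigma,\rho\rangle$ and $\langle\rho+\sigma,\sigma\rangle$ are at
most $0$. If $\langle\rho+\sigma,\alpha_s\rangle>0$, then
$\alpha_s\ne\rho,\sigma$, and $sz$ contradicts minimality.

Suppose that $\gamma\prec\sigma$ with $\gamma$ positive. Then
$\langle\gamma,-\rho\rangle\ge\langle\gamma,\sigma\rangle\ge2$, so
$-\rho\prec\gamma\prec\sigma$, and $\beta$ does not cover $\alpha$. The same
argument applies to $\rho$, using $-\sigma\prec\rho$.
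\end{proof}

\section{A filtration of the Tits cone}\label{sec:filtration}

Let $U\subseteq V^*$ be the interior of the Tits cone. It is the convex set of
all $f$ such that $f(\beta)\le0$ for only finitely many $\beta\in\Phi^+$. The
hyperplanes $H_\beta:=\{f:f(\beta)=0\}$ are locally finite in $U$. Put
$$
C_I:=\{f:f(\alpha_s)=0\text{ for }s\in I,\ f(\alpha_s)>0\text{ for }s\notin I\}.
$$
Then $U$ is the disjoint union of the cones $wC_I$ with $w\in W$ and
$I\subseteq\DR(w)$. For $f$ in such a cone,
\begin{equation}\label{eq:signs}
\{\beta\in\Phi^+:f(\beta)\le0\}=N(w).
\end{equation}

We call $B\subseteq\Phi^+$ \emph{spherical} if its reflections generate a finite
group. Equivalently, the subspace $Y_B:=\bigcap_{\beta\in B}H_\beta$ meets $U$.
Let $\rk B$ be the codimension of $Y_B$. The Poincar\'e polynomial of $\Shi_m$ is
\begin{equation}\label{eq:poincare}
\pi_m(t)=\sum_{B\subseteq\Sigma_m\text{ spherical}}(-1)^{|B|-\rk B}\,t^{\rk B}.
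\end{equation}
Its linear coefficient is $|\Sigma_m|$. By Zaslavsky's theorem for dissections
of an open convex set \cite{Zas}, the number of regions is $\pi_m(1)$. Thus
$|L_m|=\pi_m(1)$.

For spherical $I\subseteq S$, put
$$
X_I:=\{x\in W^I:\DR(xw_I)=I\}.
$$
Every element of $W$ equals $xw_I$ for a unique pair $(I,x)$ with $x\in X_I$.
For a spherical set $B$, let $\mathcal X(B)$ be the set of these pairs for which
$\supp(x^{-1}B)=I$. For such a pair we have $x^{-1}B\subseteq\Phi_I^+$.

\begin{lemma}\label{lem:finite}
The set $\mathcal X(B)$ is finite.
\end{lemma}

\begin{proof}
Let $(I,x)\in\mathcal X(B)$ and $w=xw_I$. The elements of $B$ are nonnegative
combinations of the positive roots $x\alpha_s$, $s\in I$. Each of these roots
occurs, and the coefficients lie in a finite set that depends only on $W$. Hence
the heights of the $x\alpha_s$, $s\in I$, are bounded by a constant $c>0$ that
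depends only on $W$ and $B$. Since $w_I$ permutes the simple roots of $\Phi_I$
up to sign and $\DR(w)=I$, we obtain $\hgt(w\alpha_s)\ge-c$ for all $s\in S$.

The heights of roots that are at least $-c$ form a well-ordered set. If there
were infinitely many such $w$, we could therefore choose distinct ones
$w_1,w_2,\dots$ such that $\hgt(w_k\alpha_s)$ is nondecreasing in $k$ for every
$s$. Then $\hgt(w_k\beta)$ is nondecreasing for every $\beta\in\Phi^+$. The
finite sets $N(w_k^{-1})$ would thus decrease strictly, which is impossible.
\end{proof}

We now express the constant $1$ as an alternating sum over the cones fixed by
the reflections in $B$. Alternating sums over fixed cells, evaluated on a
contractible filtration, are used for twisted involutions in \cite{DeMan26}.

\begin{proposition}\label{prop:euler}
For every spherical set $B$,
$$
\sum_{(I,x)\in\mathcal X(B)}(-1)^{|I|-\rk B}=1.
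$$
\end{proposition}

\begin{proof}
Consider the convex subsets
$$
U_k:=\{f\in V^*:f(\beta)>0\text{ for all }\beta\in\Phi^+\setminus\Sigma_k\}
$$
of $U$. They are open by local finiteness. By \eqref{eq:signs}, $U_k$ is the
union of the finitely many cones $wC_I$ with $I\subseteq\DR(w)$ and
$N(w)\subseteq\Sigma_k$. In particular, the $U_k$ exhaust $U$.

Choose $k$ so large that $Y_B$ meets $U_k$ and $N(xw_I)\subseteq\Sigma_k$ for
all $(I,x)\in\mathcal X(B)$. The set $Y_B\cap U_k$ is nonempty, convex and open
in $Y_B$, so its compactly supported Euler characteristic is $(-1)^{|S|-\rk B}$.
The cone $wC_I$ is an open cell of dimension $|S|-|I|$. It lies in $Y_B$ if
$\supp(w^{-1}B)\subseteq I$ and misses $Y_B$ otherwise. Additivity gives
$$
\sum_{w:\,N(w)\subseteq\Sigma_k}\ \
\sum_{\supp(w^{-1}B)\subseteq I\subseteq\DR(w)}(-1)^{|I|}=(-1)^{\rk B}.
$$
The inner sum vanishes unless $\supp(w^{-1}B)=\DR(w)$. Write $w=xw_I$ with
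$I=\DR(w)$. Since $w_I$ permutes the simple roots of $\Phi_I$ up to sign, this
condition says that $(I,x)\in\mathcal X(B)$.
\end{proof}

Call a function $\varphi$ on spherical sets \emph{invariant} if
$\varphi(xB)=\varphi(B)$ whenever $x\in W$ and $B,xB\subseteq\Phi^+$. Multiply
Proposition~\ref{prop:euler} by $\varphi(B)$ and sum over the spherical subsets
of $\Sigma_m$. For invariant $\varphi$ we obtain
\begin{equation}\label{eq:local}
\sum_{B\subseteq\Sigma_m\text{ spherical}}\varphi(B)
=\sum_{I\text{ spherical}}\ \sum_{\substack{B\subseteq\Phi_I^+\\ \supp B=I}}
(-1)^{|I|-\rk B}\varphi(B)\,n_m(I,B),
\end{equation}
where
$$
n_m(I,B):=\#\{x\in X_I:\dpi(x\beta)\le m\text{ for all }\beta\in B\}.
$$
These numbers are finite by Lemma~\ref{lem:finite} and \ref{D3}. The index set
on the right of \eqref{eq:local} is finite and does not depend on $m$.

\section{A colouring of the roots}\label{sec:colours}

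Haglund and Wise \cite{HW} proved that Coxeter groups are virtually special. In
particular, a finite quotient of $W$ distinguishes crossing walls from
neighbouring disjoint walls. We need an explicit version of their idea.

Let $\mathcal O$ be the ring generated by the numbers $2\cos(\pi/m_{st})$. It is
free of finite rank over $\Z$, and $\Phi\subseteq Q:=\bigoplus_s\mathcal O\alpha_s$.
The finite set
$$
E:=\{\pm\langle\rho,\sigma\rangle:\rho,\sigma\in\Sigma_0\}
$$
contains $\langle\alpha,\beta\rangle$ whenever $\alpha$ and $\beta$ are equal,
cross, or form a cover relation. This follows from \ref{D2} and
Lemma~\ref{lem:fu}.

Fix an integer $d\ge1$ such that the elements of $E$ are distinct modulo
$d\mathcal O$. The \emph{colour} of a root $\beta$ is its image $\bar\beta$ in
the finite module $Q/dQ$. Let $G$ be the image of $W$ in the automorphism group
of this module, and let $W[d]$ be the kernel of $W\to G$.

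Two colours $\bar\alpha,\bar\beta$ are \emph{independent} if
$\langle\alpha,\beta\rangle$ is congruent modulo $d\mathcal O$ to an element of
$E\cap(-2,2)$. Otherwise they are \emph{dependent}. This relation is
$G$-invariant, and the choice of $d$ gives the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $\alpha$ and $\beta$ cross, their colours are independent and
determine $\langle\alpha,\beta\rangle$.
\item\label{C2} If $\beta$ covers $\alpha$, or if $\bar\alpha=\bar\beta$, the two
colours are dependent.
\end{enumerate}

\begin{lemma}\label{lem:heap}
Let $\beta_1,\dots,\beta_n$ be a root sequence and let $i<j$. Then
$\beta_i\prec\beta_j$ if and only if there is $k$ with $i<k\le j$ such that
$\beta_k\preceq\beta_j$ and $\bar\beta_i,\bar\beta_k$ are dependent.
\end{lemma}

\begin{proof}
If $k$ exists, then $\beta_i\prec\beta_k$ by \ref{C1} and
Lemma~\ref{lem:sequence}. Conversely, let $\beta_i\prec\beta_j$. By
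Lemma~\ref{lem:sequence}, every root between these two is some $\beta_k$ with
$i\le k\le j$. Choose one that covers $\beta_i$ and apply \ref{C2}.
\end{proof}

Fix a total order on the colours. We call a reduced word $s_1\cdots s_n$
\emph{normal} if, for each $i$, the root $\beta_i$ has the least colour among
$$
s_1\cdots s_{i-1}\alpha_t,\qquad t\in\DL(s_i\cdots s_n).
$$
These roots cross pairwise, so their colours are distinct. Hence every element
of $W$ has exactly one normal word.

Two words $\mathbf y,\mathbf y'$ are \emph{equivalent} if, for all words
$\mathbf a,\mathbf b$, the word $\mathbf{ayb}$ is reduced exactly when
$\mathbf{ay'b}$ is. By \ref{D3}, the classes $[\mathbf y]$ form a finite
computable monoid.

For spherical $I$ we now define a finite directed graph $\mathcal G_I$, which
reads words from right to left. Its vertices are the triples $(g,[\mathbf y],A)$,
where $g\in G$ and $A=(A_\beta)_{\beta\in\Phi_I^+}$ is a family of sets of
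colours. There is an edge
$$
(g,[\mathbf y],A)\xrightarrow{\ s\ }(gs,[s\mathbf y],A')
$$
provided that $s\mathbf y$ is reduced and $\kappa:=gs\bar\alpha_s$ is the least
of the colours $gs\bar\alpha_t$ for which $ts\mathbf y$ is not reduced. We call
$\kappa$ the colour of the edge. The family $A'$ and the \emph{weight}
$(\epsilon_\beta)_{\beta\in\Phi_I^+}$ of the edge are given by
\begin{equation}\label{eq:update}
(A'_\beta,\epsilon_\beta):=
\begin{cases}
(A_\beta\cup\{\kappa\},1),&\text{if $\kappa$ is dependent on a colour in $A_\beta$},\\
(A_\beta,0),&\text{otherwise}.
\end{cases}
\end{equation}

The \emph{initial} vertices are $(g,[\varnothing],(\{g\bar\beta\})_\beta)$ with
$g\in G$. A vertex is \emph{final} if $g=1$ and $\mathbf y$ is a reduced word for
an element of $X_I$. The latter condition depends only on $[\mathbf y]$: for a
fixed reduced word $\mathbf w_I$ of $w_I$, it says that $\mathbf y\mathbf w_I$
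and all $\mathbf y\mathbf w_Is$ with $s\notin I$ are reduced.

A path from an initial to a final vertex is \emph{accepted}. We delete all
vertices that lie on no accepted path. The \emph{word} of a path $P$ is its
sequence of labels in reverse order, and $\wt(P)$ is the sum of its edge weights.

\begin{proposition}\label{prop:graph}
Taking words is a bijection from the accepted paths of $\mathcal G_I$ to the
normal words of the elements of $X_I$. The path corresponding to $x$ has weight
$(\dpi(x\beta))_{\beta\in\Phi_I^+}$.
\end{proposition}

\begin{proof}
An accepted path with word $\mathbf x=s_1\cdots s_n$ must start at the initial
vertex whose first entry is the image of $x$ in $G$. The path is then determined
by its labels, and the edge labelled $s_i$ has colour $\bar\beta_i$. The
conditions on the edges and on the last vertex say precisely that $\mathbf x$ is
normal and $x\in X_I$.

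The root sequence of $\mathbf x\mathbf w_I$ consists of $\beta_1,\dots,\beta_n$
followed by the pairwise crossing roots of $x\Phi_I^+$. By
Lemma~\ref{lem:sequence}, $\dpi(x\beta)$ is therefore the number of $i\le n$ with
$\beta_i\prec x\beta$. Lemma~\ref{lem:heap} and descending induction on $i$ show
that, just before $s_i$ is read,
$$
A_\beta=\{\overline{x\beta}\}\cup\{\bar\beta_k:i<k\le n,\ \beta_k\prec x\beta\},
$$
and that the next edge has $\epsilon_\beta=1$ exactly when $\beta_i\prec x\beta$.
\end{proof}

\section{Closed paths and affine subgroups}\label{sec:cycles}

We call a set of colours \emph{connected} if it is connected under the
dependence relation. In a free partially commutative monoid, a word whose square
is in lexicographic normal form has a connected set of letters. This fact
underlies a theorem of Ochma\'nski \cite{Och}. We show that the same holds for
closed paths in $\mathcal G_I$, except within affine parabolic subgroups. A
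similar alternative appears in the grid lemma of Caprace and Marquis \cite{CM}.

We use the following theorem of Deodhar (\cite{Deo}, \cite[Section~3.1]{Kra}).
If $K\subseteq S$ is irreducible and not spherical, then the normalizer of $W_K$
is $W_{K\cup K^\perp}$. Here $K^\perp$ consists of the elements of $S\setminus K$
that commute with every element of $K$.

\begin{lemma}\label{lem:affine}
Let $\mathbf u$ be a nonempty word all of whose powers are reduced, with
$u\in W[d]$. Suppose that its set of letters $J$ is irreducible. If the set of
colours of $N(u)$ is not connected, then $W_J$ is affine.
\end{lemma}

\begin{proof}
Write $N(u)=B_1\sqcup B_2$ with both parts nonempty and with every colour of
$B_1$ independent of every colour of $B_2$. Put $\Psi_i:=\bigcup_{j\in\Z}u^jB_i$.
These sets are infinite, and $\Psi_i$ has the same colours as $B_i$.

Every $\gamma\in\Psi_1$ crosses every $\eta\in\Psi_2$. Indeed, after applying a
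power of $u$, we may assume that both lie in the root sequence of a power of
$\mathbf u$. If they did not cross, Lemma~\ref{lem:sequence} would give a chain
of covers between them within that sequence, contrary to \ref{C2}.

Fix $\gamma\in B_1$. The roots $\gamma$ and $u\gamma$ have the same colour, so
$\gamma\prec u\gamma$ by Lemma~\ref{lem:heap}. By \ref{C1}, the vector
$\xi:=u\gamma-\gamma$ is orthogonal to $\Psi_2$. Lemma~\ref{lem:fu}, applied to
$W_J$, gives $z\in W_J$ such that
$$
z\xi=\sum_{s\in J}c_s\alpha_s\ne0,\qquad c_s\ge0,\qquad
\langle z\xi,\alpha_s\rangle\le0\quad(s\in J).
$$
Let $K:=\{s\in J:\langle z\xi,\alpha_s\rangle=0\}$. Every root of $\Phi_J$
orthogonal to $z\xi$ lies in $\Phi_K$, so $\Psi_2\subseteq z^{-1}\Phi_K$.

Suppose that $K\ne J$. Consider the smallest parabolic subgroup of $W_J$, not
necessarily standard, that contains the reflections in $\Psi_2$. It is infinite,
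proper, and normalized by $u$. Some power $u^r$ with $r\ge1$ therefore normalizes
an infinite irreducible component $yW_{K_0}y^{-1}$ of it, where $y\in W_J$ and
$K_0\subsetneq J$. Since $J$ is irreducible, Deodhar's theorem in $W_J$ gives
$u^r=yvy^{-1}$ with $v\in W_{K_1}$ and $K_1\subsetneq J$.

Up to sign, $N(yv^jy^{-1})$ is contained in $N(y)\cup yN(v^j)\cup yv^jN(y^{-1})$.
Hence $N(u^{rj})$ has at most $2\ell(y)$ elements outside $y\Phi_{K_1}$. On the
other hand, $N(u)$ has the same span as $\Phi_J$, as one sees from the first
occurrence of each letter. So some $\beta\in N(u)$ lies outside $y\Phi_{K_1}$.
The same is then true of the $j$ distinct roots $u^{ri}\beta\in N(u^{rj})$,
$0\le i<j$. For large $j$ this is a contradiction.

Thus $K=J$. Irreducibility now forces $c_s>0$ for all $s\in J$. For
$\zeta=\sum_{s\in J}\zeta_sc_s\alpha_s$ we obtain
$$
\langle\zeta,\zeta\rangle
=-\sum_{\{s,t\}\subseteq J}\langle\alpha_s,\alpha_t\rangle c_sc_t(\zeta_s-\zeta_t)^2\ge0.
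$$
The form of $W_J$ is positive semidefinite and degenerate, so $W_J$ is affine.
\end{proof}

\begin{proposition}\label{prop:cycles}
For every vertex $v$ of $\mathcal G_I$ there is a rational vector $r_v$ such
that every closed path $P$ at $v$ satisfies $\wt(P)=|P|\,r_v$, where $|P|$ is
its length.
\end{proposition}

\begin{proof}
We may assume that there is a nonempty closed path at $v$. Choose one that uses
every edge lying on any closed path at $v$. Let $\mathbf u$ be its word, $J$ its
set of letters, and $\mathcal K$ the set of colours of its edges.

Suppose first that $\mathcal K$ is connected. The sets $A_\beta$ can only grow
along a path, so they are constant along a closed path. By \eqref{eq:update}, a
colour of $\mathcal K$ that is dependent on a colour of $A_\beta$ already belongs
to $A_\beta$. By connectedness, this happens for all colours of $\mathcal K$ or
for none. Hence all edges under consideration have the same weight, which we
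take as $r_v$.

Now suppose that $\mathcal K$ is not connected. Since $v$ lies on an accepted
path, there are words $\mathbf a,\mathbf b$ such that $\mathbf{apb}$ is normal
for the word $\mathbf p$ of every closed path at $v$. In particular, all powers
of $\mathbf u$ are reduced. Moreover $u\in W[d]$, and $\mathcal K$ is the set of
colours of $aN(u)$.

We claim that $J$ is irreducible. In the normal word $\mathbf{auub}$, choose a
position in the first copy of $\mathbf u$ whose root has the largest colour of
$\mathcal K$. Let $s$ be its letter, $y$ the product of the preceding letters,
and $J_1$ the irreducible component of $J$ containing $s$. If $J_1\ne J$, then
the first later letter $t\notin J_1$ occurs within $\mathbf{uu}$. It commutes
with $s$ and with all letters in between. So $t$ is a left descent of the suffix
beginning at $s$, and the root at its position is $y\alpha_t$. The colour of
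$y\alpha_t$ therefore lies in $\mathcal K$. By normality it is larger than the
colour of $y\alpha_s$. This contradiction proves the claim.

By Lemma~\ref{lem:affine}, $W_J$ is affine, so it has an abelian normal subgroup
of some finite index $k$. Let $P,P'$ be nonempty closed paths at $v$, with words
$\mathbf p,\mathbf p'$. The normal words
$\mathbf a\mathbf p^k\mathbf p'^k\mathbf b$ and
$\mathbf a\mathbf p'^k\mathbf p^k\mathbf b$ represent the same element and are
therefore equal. Hence $\mathbf p^k$ and $\mathbf p'^k$ commute as words, so they
are powers of a common word, and $\mathbf p^{k|P'|}=\mathbf p'^{\,k|P|}$. A path
from $v$ is determined by its word. We conclude that
$|P'|\wt(P)=|P|\wt(P')$.
\end{proof}

\section{Rational generating functions}\label{sec:rational}

We use the following theorem of Ginsburg and Spanier \cite{GS} and Ito
\cite{Ito}. A subset of $\N^k$ defined by finitely many rational linear
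inequalities and congruences can be effectively written as a finite disjoint
union of sets
\begin{equation}\label{eq:linear}
z_0+\N z_1+\dots+\N z_l,\qquad z_0,\dots,z_l\in\N^k,
\end{equation}
with $z_1,\dots,z_l$ linearly independent.

\begin{proposition}\label{prop:rational}
Let $I$ be spherical and let $B\subseteq\Phi_I^+$ have support $I$. Then
$\sum_mn_m(I,B)q^m$ is rational and can be computed from the Coxeter matrix.
\end{proposition}

\begin{proof}
We keep only the weight coordinates indexed by $B$. By
Proposition~\ref{prop:graph}, $n_m(I,B)$ counts the accepted paths whose weight
has all coordinates at most $m$.

Cut a path at the last visit to its first vertex, follow the next edge, and
repeat. This writes the path uniquely as $P_0e_1P_1\cdots e_kP_k$, where
$e_1\cdots e_k$ passes through distinct vertices $v_0,\dots,v_k$ and $P_i$ is a
closed path at $v_i$ that avoids $v_0,\dots,v_{i-1}$. There are finitely many
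choices for $e_1\cdots e_k$. Fix one, of weight $r$, and let $f_i(j)$ be the
number of choices for $P_i$ of length $j$. By Proposition~\ref{prop:cycles}, its
contribution to the series is
\begin{equation}\label{eq:contribution}
\sum f_0(j_0)\cdots f_k(j_k)\,q^m,
\end{equation}
summed over the $(j_0,\dots,j_k,m)\in\N^{k+2}$ for which all coordinates of
$r+\sum_ij_ir_{v_i}$ are at most $m$.

Each $f_i(j)$ is an entry of the $j$th power of a nonnegative integer matrix.
So $\N$ splits into finitely many singletons and arithmetic progressions, on
each of which $f_i$ is either zero, or positive and of the form
$\sum_\lambda p_\lambda(j)\lambda^j$. Here the $\lambda$ are nonzero algebraic
numbers and the $p_\lambda$ are polynomials with algebraic coefficients.

For each $i$, restrict $j_i$ to one piece on which $f_i$ is positive, and
decompose the resulting index set into sets \eqref{eq:linear}. All coefficients
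in \eqref{eq:contribution} are now positive integers. Since $n_m(I,B)$ is finite
for every $m$, each of $z_1,\dots,z_l$ has positive last coordinate. The sum over
\eqref{eq:linear} is therefore a power of $q$ times a linear combination of
products of series
$$
\sum_{j\ge0}j^c(\mu q^h)^j,\qquad c\in\N,\quad h\ge1,\quad\mu\in\overline\Q.
$$
These are rational over $\overline\Q$. The total series has integer
coefficients, so it is rational over $\Q$.

By \ref{D3}, the set $E$, the integer $d$ and the graph $\mathcal G_I$ can be
computed. All subsequent steps are effective as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:local} and Proposition~\ref{prop:rational}, the sums
$\sum_{B\subseteq\Sigma_m}\varphi(B)$ have a rational generating function for
every invariant integer-valued $\varphi$. It can be computed from finitely many
values of $\varphi$. By \eqref{eq:poincare}, this applies to each coefficient of
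$\pi_m(t)$, and hence to $|\Sigma_m|$ and $|L_m|$.

It remains to treat faces. Apply Zaslavsky's theorem within each flat $X$ of
codimension $k$. The number of faces of codimension $k$ is then
$\sum_X\sum_{Y\subseteq X}|\mu(X,Y)|$, where $X$ and $Y$ are flats meeting $U$
and $\mu$ is the M\"obius function of the poset of flats. For fixed $Y$, the sum
over $X$ is a function $\psi(B_Y)$ of the matroid of
$B_Y:=\{\beta\in\Sigma_m:Y\subseteq H_\beta\}$. Define $\varphi$ recursively by
$$
\psi(B)=\sum_{B'\subseteq B,\ \rk B'=\rk B}\varphi(B').
$$
Then $\varphi$ is invariant, and the number of faces is the sum of $\varphi(B)$
over the spherical $B\subseteq\Sigma_m$.
\end{proof}

\section{Saturated chains}\label{sec:chains}

Let $b_k$ be the number of saturated chains of length $k$ in $(\Phi^+,\preceq)$
that start at a minimal element. Comparable roots belong to the same
irreducible component, and finite components contain no chains of positive
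length. It therefore suffices to consider infinite irreducible groups.

\begin{proposition}\label{prop:chains}
Let $W$ be infinite and irreducible. If $W$ is affine, or if every reflection
has finite centralizer, then all $b_k$ are finite and $\sum_kb_kq^k$ is
rational. Otherwise $b_k=\infty$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $Z_\alpha$ be the stabilizer of a root $\alpha$. It has index two in the
centralizer of $s_\alpha$. By Lemma~\ref{lem:fu}, it has finitely many orbits on
the covers of $\alpha$. If $W$ is affine, the roots comparable with $\alpha$ form
a chain, so $\alpha$ has at most one cover. Under either hypothesis, every root
thus has finitely many covers. The number of covers of $\alpha$ in a given
$W$-orbit depends only on the orbit of $\alpha$. These numbers form a finite
transfer matrix for the sequence $(b_k)$, which proves rationality.

For the converse, let $s\in S$ and let $\mathbf c$ be a word that begins with $s$
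and contains every generator once. All its powers are reduced, by a theorem of
Speyer \cite{Spe}. Choose a positive power $\mathbf u$ with $u\in W[d]$. Then
$\alpha_s\prec u\alpha_s$, so $\alpha_s$ has a cover. Every root is conjugate to
a simple root, so every root has a cover. Hence, if some root has infinitely
many covers, then $b_k=\infty$ for all $k\ge1$.

Suppose instead that every root has finitely many covers and that $W$ is not
affine. By negation, every root also covers only finitely many roots. So the
stabilizers of two roots in a cover relation are commensurable. By
Lemmas~\ref{lem:affine} and \ref{lem:heap}, the set $N(u)$ is connected under
comparability, and hence under cover relations. All $Z_\gamma$ with
$\gamma\in N(u)$ are therefore commensurable with $Z_{\alpha_s}$. Their
intersection is trivial, because $N(u)$ spans $V$. Thus $Z_{\alpha_s}$ is finite
for every $s$.
\end{proof}

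\section{Recurrence relations and examples}\label{sec:recurrence}

Suppose that $m_{ab}=\infty$ for some $a,b\in S$. Put $I_1=S\setminus\{a\}$,
$I_2=S\setminus\{b\}$ and $I_0=I_1\cap I_2$, so that
$W=W_{I_1}*_{W_{I_0}}W_{I_2}$. The Bass--Serre tree $T$ has the left cosets of
$W_{I_1}$ and $W_{I_2}$ as vertices and those of $W_{I_0}$ as edges. We call
$W_{I_0}$ the \emph{base edge}, and write $x_R$ for the minimal element of a
coset $R$.

For $\beta\in\Phi^+$, let $T_\beta$ be the nonempty subtree fixed by $s_\beta$.
A cell $R$ of type $I$ belongs to $T_\beta$ exactly when
$x_R^{-1}\beta\in\Phi_I^+$. In that case we put
$h_\beta(R):=\ell(x_R)+\dpi(x_R^{-1}\beta)$. As in the treatment of ordinary
depth in \cite{DeMan26}, we evaluate an alternating sum over fixed cells and
then sum over all reflections.

\begin{lemma}\label{lem:tree}
For every $\beta\in\Phi^+$,
$$
\sum_{R\in T_\beta}(-1)^{\dim R}q^{h_\beta(R)}=q^{\dpi(\beta)}.
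$$
If $\beta\in\Sigma_0$, then $T_\beta$ contains an endpoint of the base edge.
\end{lemma}

\begin{proof}
Let $R\in T_\beta$ have type $I$, and choose $y\in W_I$ with
$x_R^{-1}\beta\in N(y)$. Lemma~\ref{lem:sequence}, applied to the reduced product
$x_Ry$, gives
\begin{equation}\label{eq:h}
h_\beta(R)=\dpi(\beta)+\#\{\gamma\in N(x_R):\gamma\text{ crosses }\beta\}.
\end{equation}

The \emph{parent} of a vertex $R$ is the first edge on the path from $R$ to the
midpoint of the base edge. The prefixes $y$ of a reduced word for $x_R$ give a
sequence of edges $yW_{I_0}$ in which consecutive terms are equal or adjacent.
This sequence leads from the base edge to an edge at $R$, so it contains the
parent of $R$. No proper prefix lies in $R$. Hence $R$ and its parent have the
same minimal element.

By \eqref{eq:h}, each edge of $T_\beta$ now cancels against a vertex of which it
is the parent. Exactly one vertex $R$ remains. Either $x_R=e$, or $R$ is the
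vertex of $T_\beta$ closest to the base edge and its parent $F$ is not in
$T_\beta$.

In the latter case, let $\gamma\in N(x_R)$. Write $\gamma=y\alpha_s$, where $y$
is a proper prefix of $x_R$. Then $s_\gamma$ fixes an endpoint of the edge
$yW_{I_0}$, which lies on the other side of $F$ from $R$. It does not fix $F$,
because $x_F^{-1}\gamma$ is negative. So $T_\gamma$ and $T_\beta$ are disjoint.
Finite groups fix a vertex of $T$, so $\gamma$ does not cross $\beta$.

In both cases \eqref{eq:h} gives $h_\beta(R)=\dpi(\beta)$. If this number is
zero, then $x_R=e$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:clique}
If $\beta,\gamma\in\Sigma_0$ are equal or cross, then $\supp\{\beta,\gamma\}$ is
a clique of $\mathsf P$.
\end{lemma}

\begin{proof}
Let $m_{ab}=\infty$ and form the tree $T$. By Lemma~\ref{lem:tree} and \ref{D2},
the subtrees $T_\beta$, $T_\gamma$ and the closed base edge meet pairwise. They
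therefore have a common vertex. So $\beta$ and $\gamma$ both lie in
$\Phi_{I_1}$ or both lie in $\Phi_{I_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Put $\delta(I):=\Delta_{W_I}(q)/W_I(q)$, and sum Lemma~\ref{lem:tree} over
$\beta\in\Phi^+$. Up to sign, the cells of type $I$ contribute
$W^I(q)\Delta_{W_I}(q)=W(q)\delta(I)$. Hence
$$
\delta(S)=\delta(I_1)+\delta(I_2)-\delta(I_0).
$$
Applying this identity to every subset of $S$ that contains $a$ and $b$, and
adding with signs, gives \eqref{eq:recurrence}. It follows that
$\sum_{I\subseteq J}(-1)^{|J\setminus I|}\delta(I)$ vanishes unless $J$ is a
clique. M\"obius inversion gives \eqref{eq:cliques}.

Now suppose that $\mathsf P$ has no cycle of length three or four. Its nonempty
cliques are its vertices and edges, so \eqref{eq:cliques} becomes
\begin{equation}\label{eq:trianglefree}
\Delta_W(q)=\frac{W(q)}{1+q}\Bigl(|S|+\sum_{\{s,t\}\in\mathsf P}
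\Bigl(\frac{m_{st}}{[m_{st}]_q}-2\Bigr)\Bigr).
\end{equation}
The polynomial $\pi_m$ has degree at most two, and $X_I=W^I$ for every edge
$I=\{s,t\}$. By \eqref{eq:poincare} and \eqref{eq:local}, the quadratic
coefficient of $\pi_m$ is
\begin{equation}\label{eq:quadratic}
\sum_{I\in\mathsf P}\sum_{x\in W^I}\max\bigl(|x\Phi_I^+\cap\Sigma_m|-1,\,0\bigr).
\end{equation}

Fix $I=\{s,t\}$ and $x\in W^I$. We have $\dpi(x\beta)\le\ell(x)$ for all
$\beta\in\Phi_I^+$. We claim that the inequality is strict for at most one
$\beta$.

If it is strict, then some $\gamma\in N(x^{-1})=-x^{-1}N(x)$ crosses $\beta$.
Every positive root $\gamma'\prec\gamma$ lies in $N(x^{-1})$ and also crosses
$\beta$, since otherwise $-x\gamma\prec-x\gamma'\prec x\beta$. We may therefore
take $\gamma\in\Sigma_0$. As $x\in W^I$, the support of $\gamma$ contains some
$s'\notin I$. By Lemma~\ref{lem:clique}, $\beta$ is simple, say $\beta=\alpha_s$,
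and $s'$ is adjacent to $s$ in $\mathsf P$.

If the inequality were also strict for $\alpha_t$, we would obtain in the same
way $\eta\in N(x^{-1})\cap\Sigma_0$ whose support contains a neighbour
$t'\notin I$ of $t$. By Lemma~\ref{lem:sequence}, $\gamma$ and $\eta$ are equal
or cross. So $s'$ and $t'$ are equal or adjacent, and $\mathsf P$ has a cycle of
length three or four. This proves the claim.

The term of $(I,x)$ in \eqref{eq:quadratic} is thus $m_{st}-1$ if $\ell(x)\le m$
and zero otherwise. Since $|L_m|=\pi_m(1)$, we find
$$
(1-q)L_W(q)=1+\Delta_W(q)+\sum_{\{s,t\}\in\mathsf P}
\frac{(m_{st}-1)W(q)}{(1+q)[m_{st}]_q}.
$$
Substituting \eqref{eq:trianglefree} gives \eqref{eq:girth}.
\end{proof}

\begin{example}
Let $W$ be the reflection group of a hyperbolic pentagon with all angles $\pi/3$.
Then $W(q)=[3]_q/(1-4q+q^2)$, and \eqref{eq:trianglefree} and \eqref{eq:girth}
give
\begin{align*}
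\Delta_W(q)&=\frac{5(1-q)(2+q)}{(1+q)(1-4q+q^2)}=10+25q+100q^2+\cdots,\\
L_W(q)&=\frac{21-8q-8q^2+q^3}{(1-q^2)(1-4q+q^2)}=21+76q+296q^2+\cdots.
\end{align*}
\end{example}

\begin{example}
The number of regions can grow at a larger exponential rate than the number of
hyperplanes, even when $W$ is irreducible. Let $W'$ be the universal Coxeter
group of rank four and let $W=(W'\times W')*\Z/2\Z$. Then
$$
W(q)=\frac{(1+q)^2}{1-7q+8q^2}.
$$
By \eqref{eq:cliques}, $|\Sigma_m|=O(\omega^m)$ with $\omega=(7+\sqrt{17})/2<6$.
On the other hand, the $m$-Shi arrangement of $W'$ has more than $3^m$ regions.
The parabolic subgroup $W'\times W'$ therefore gives $|L_m|>9^m$, and $L_W(q)$
has a pole closer to the origin than any pole of $W(q)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ath} C.~A. Athanasiadis, \emph{Deformations of Coxeter hyperplane
arrangements and their characteristic polynomials}, Adv. Stud. Pure Math.
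\textbf{27} (2000), 1--26.

\bibitem{BHS} R.~Biagioli, C.~Hohlweg and E.~Sasso, \emph{On generating functions
and automata associated to reflections in Coxeter systems}, arXiv:2602.16361.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Springer, 2005.

\bibitem{BH} B.~Brink and R.~B. Howlett, \emph{A finiteness property and an
automatic structure for Coxeter groups}, Math. Ann. \textbf{296} (1993), 179--190.

\bibitem{Cap} P.-E. Caprace, \emph{Conjugacy of 2-spherical subgroups of Coxeter
groups and parallel walls}, Algebr. Geom. Topol. \textbf{6} (2006), 1987--2029.

\bibitem{CM} P.-E. Caprace and T.~Marquis, \emph{Open subgroups of locally compact
Kac--Moody groups}, Math. Z. \textbf{274} (2013), 291--313.

\bibitem{DeMan99} R.~de Man, \emph{The generating function for the number of roots
of a Coxeter group}, J. Symbolic Comput. \textbf{27} (1999), 535--541.

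\bibitem{DeMan26} R.~de Man, \emph{Length-generating functions for twisted
involutions of Coxeter groups}, arXiv:2609.08000.

\bibitem{Deo} V.~V. Deodhar, \emph{On the root system of a Coxeter group}, Comm.
Algebra \textbf{10} (1982), 611--630.

\bibitem{DFHM} M.~Dyer, S.~Fishel, C.~Hohlweg and A.~Mark, \emph{Shi arrangements
and low elements in Coxeter groups}, Proc. Lond. Math. Soc. \textbf{129} (2024);
arXiv:2303.16569.

\bibitem{DH} M.~Dyer and C.~Hohlweg, \emph{Small roots, low elements, and the weak
order in Coxeter groups}, Adv. Math. \textbf{301} (2016), 739--784.

\bibitem{Fu12} X.~Fu, \emph{The dominance hierarchy in root systems of Coxeter
groups}, J. Algebra \textbf{366} (2012), 187--204.

\bibitem{Fu13} X.~Fu, \emph{Coxeter groups, imaginary cones and dominance},
Pacific J. Math. \textbf{262} (2013), 339--363.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier, \emph{Semigroups, Presburger formulas,
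and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{Coxeter groups are virtually
special}, Adv. Math. \textbf{224} (2010), 1890--1903.

\bibitem{HNW} C.~Hohlweg, P.~Nadeau and N.~Williams, \emph{Automata, reduced words
and Garside shadows in Coxeter groups}, J. Algebra \textbf{457} (2016), 431--456.

\bibitem{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{Ito} R.~Ito, \emph{Every semilinear set is a finite union of disjoint
linear sets}, J. Comput. System Sci. \textbf{3} (1969), 221--231.

\bibitem{Kra} D.~Krammer, \emph{The conjugacy problem for Coxeter groups}, Groups
Geom. Dyn. \textbf{3} (2009), 71--171.

\bibitem{Och} E.~Ochma\'nski, \emph{Regular behaviour of concurrent systems},
Bull. EATCS \textbf{27} (1985), 56--67.

\bibitem{Shi} J.-Y. Shi, \emph{Sign types corresponding to an affine Weyl group},
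J. London Math. Soc. (2) \textbf{35} (1987), 56--74.

\bibitem{Spe} D.~E. Speyer, \emph{Powers of Coxeter elements in infinite groups
are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

\bibitem{Yos} M.~Yoshinaga, \emph{Characterization of a free arrangement and
conjecture of Edelman and Reiner}, Invent. Math. \textbf{157} (2004), 449--454.

\bibitem{Zas} T.~Zaslavsky, \emph{A combinatorial analysis of topological
dissections}, Adv. Math. \textbf{25} (1977), 267--285.

\end{thebibliography}

\end{document}
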